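\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\BX}{{\XX_0}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{{\hat{T}_0}}
\newcommand{\simpc}{\mathrm{sc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\mathrm{act}}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}

\title{The $J$-invariant, Tits algebras and Euler characteristics}
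\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Qu\'eguiner-Mathieu, Semenov and Zainoulline which bounds the degree one parameters of the $J$-invariant of a linear algebraic group in terms of the indices of its Tits algebras. The proof works for all groups and all primes at once. It rests on an explicit formula for the pull-back from $K_0$ of the split flag variety to $K_0$ of the split group, whose coefficients are Euler characteristics. It uses neither Panin's theorem on twisted flag varieties nor the $\gamma$-filtration.
\end{abstract}

\maketitle

\tableofcontents


\section*{Introduction}

Let $G$ be a group obtained by twisting a split semisimple group $G_0$. Its {\em Tits algebras}~\cite{Ti71} are the obstructions to defining its irreducible representations over the base field. Its {\em $J$-invariant} modulo a prime $p$, due to Petrov, Semenov and Zainoulline~\cite{PSZ}, is a tuple of integers $(j_1,\dots,j_r)$. This tuple records which cycles on $G_0$ come from the variety $\XX$ of Borel subgroups of $G$, and it governs the motivic decomposition of $\XX$.

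Qu\'eguiner-Mathieu, Semenov and Zainoulline proved that Tits algebras of large index force the degree one parameters $j_\ell$ to be nonzero and, for $p=2$, to exceed $1$ whenever $G_0$ allows it~\cite[Thm.~3.8]{QSZ}. Their argument starts from Panin's computation of $K_0(\XX)$ in the Steinberg basis~\cite{Pa94}. They find generators for the rational part of two quotients of the $\gamma$-filtration, pass to Chow groups by comparing this filtration with the topological one, and then compare two ideals in the Chow ring of the split flag variety. Junkins extended the result to odd primes by the same method~\cite[Cor.~4.2]{Ju}. More recently, Zhykhovich found the exact value of $j_1$ for adjoint groups of type $\mathrm{D}_n$, using upper motives and index reduction~\cite{Zh}.

The purpose of this note is to give a simpler proof of the theorem of~\cite{QSZ}, together with Junkins' extension (Thm.~\ref{main.thm}). The accompanying upper bounds are obtained on the way (Cor.~\ref{upper.cor}). Let $\pi\colon G_0\to\BX$ be the projection to the split flag variety, and write the class of a point in $K_0(\BX)$ as a combination $\sum n_\lambda[\LL(\lambda)]$ of line bundles. The projection formula gives, for every $u\in K_0(\BX)$,
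\[
\pi^*u=\sum_\lambda n_\lambda\,\chi\bigl(u\cdot[\LL(\lambda)]\bigr)\,[\pi^*\LL(-\lambda)]
\]
(Prop.~\ref{formula.prop}). If $u$ comes from a subvariety of $\XX$, then each Euler characteristic in this sum is divisible by the index of the corresponding Tits algebra, because modules over a division algebra are free (Cor.~\ref{euler.cor}). The theorem follows by taking the total Chern class of both sides modulo $p$.

Thus the $K$-theory of the twisted variety is never computed, and there are no filtrations or ideals to compare. Besides the definitions and the standard formalism of coherent sheaves, we use two classical results, both of which are also used in~\cite{QSZ} and~\cite{Ju}. One is the formula for the leading Chern class of the structure sheaf of a subvariety. The other says that line bundles generate $K_0$ of the {\em split} flag variety. It involves no twisting, and a short proof is recalled in the Appendix for completeness.

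Several of the ideas have antecedents. Detecting cycles of small codimension by Chern classes is the idea of~\cite{QSZ}, where it was motivated by~\cite{GaZ}; Fino applies it to $\mathrm{SL}_1(A)$-torsors in~\cite[\S2]{Fi}. The map $K_0(\XX)\to K_0(G_0)$ was studied by Zainoulline~\cite{Za} by means of Panin's theorem; see also~\cite[Ex.~5.4]{GiZ}. The pull-back along the action of $G_0$ is the basis of the approach of Petrov and Semenov to the $J$-invariant in~\cite{PS21}. Bounding the index of a Brauer class by an Euler characteristic is a standard device, see for instance~\cite{KL}. The contribution of this note is the displayed formula and its use in place of Panin's theorem and the $\gamma$-filtration.

\subsection*{Notations}

\subsubsection*{Groups and flag varieties}
Let $F$ be a field and $\bar F$ an algebraic closure of $F$. A bar over a variety or a sheaf denotes extension of scalars to $\bar F$. We fix a prime $p$ and put $\Ch^*=\CH^*\otimes\Fp$.

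The group $G_0$ is split semisimple over $F$, with split maximal torus $T_0$ and Borel subgroup $B_0\supset T_0$. The character group $\T$ has finite index in the weight lattice $\Lambda$, whose basis of fundamental weights is $\omega_1,\dots,\omega_n$. The kernel $Z$ of the simply connected cover $G_0^\simpc\to G_0$ is a diagonalizable group scheme with character group $\Lambda/\T$.

Let $o$ be the base point of $\BX=G_0/B_0$, and let $\pi\colon G_0\to\BX$ be the map $g\mapsto g\cdot o$. For $\lambda\in\Lambda$, let $\LL(\lambda)$ be the $G_0^\simpc$-equivariant line bundle on $\BX$ whose fibre at $o$ has weight $-\lambda$. With this sign, dominant weights give globally generated bundles.

As in~\cite{QSZ}, we fix a Galois cocycle $\xi\in Z^1(F,G_0)$ and put $G={}_\xi G_0$ and $\XX={}_\xi\BX$. The cocycle identifies $\XX$ with $\BX$ over $\bar F$. The Chow rings of $\BX$ and $G_0$ do not change under field extensions, so we may compute them over $\bar F$. An element of $\Ch^*(\BX)$ is {\em rational} if it comes from $\Ch^*(\XX)$.

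\subsubsection*{Tits algebras}
Let $V_\omega$ be the irreducible representation of $G_0^\simpc$ with highest weight $\omega$. The group $Z$ acts on $V_\omega$ through the character $\omega$, so $G_0$ acts on $\End(V_\omega)$ by conjugation. The Tits algebra $A_\omega$ is the twist of $\End(V_\omega)$ by $\xi$. There is a homomorphism $\beta\colon\Lambda\to\Br(F)$, trivial on $\T$, such that $\beta(\omega)=[A_\omega]$ for all dominant $\omega$ (see~\cite{Ti71} or~\cite[\S27]{BI}). We write $i(\lambda)$ for the index of $\beta(\lambda)$, and $\ii(\lambda)$ for the $p$-adic valuation of $i(\lambda)$.


\section{Euler characteristics and restriction maps}

\subsection*{Restriction to the algebraic closure and the Tits algebras}

The line bundle $\LL(\lambda)$ need not descend to $\XX$, but a sum of $i(\lambda)$ copies of it does. We recall this well-known construction.

\begin{lem}\label{bundle.lem}
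Let $\lambda\in\Lambda$, and let $D$ be the division algebra representing $\beta(\lambda)$. There is a vector bundle $\EE$ on $\XX$, with an $F$-algebra homomorphism $D\to\End(\EE)$, such that $\bar\EE\simeq\LL(\lambda)^{\oplus i(\lambda)}$.
\end{lem}

\begin{proof}
Choose a dominant weight $\omega$ congruent to $\lambda$ modulo $\T$. Then $Z$ acts trivially on $V_\omega\otimes\LL(\lambda)$. So this bundle is $G_0$-equivariant, and so is the action of $\End(V_\omega)$ on it. Twisting by $\xi$ gives a vector bundle $\mathcal{F}$ on $\XX$ with an action of $A_\omega$. Let $e\in A_\omega$ be a primitive idempotent and put $\EE=e\mathcal{F}$. The algebra $eA_\omega e\simeq D$ acts on $\EE$. Over $\bar F$, the idempotent $e$ becomes a projector of rank $\deg D=i(\lambda)$ on $V_\omega\otimes\bar F$, which gives the description of $\bar\EE$.
\end{proof}

\begin{cor}\label{euler.cor}
For every closed subvariety $Y\subset\XX$ and every $\lambda\in\Lambda$, the index $i(\lambda)$ divides $\chi(\bar Y,\LL(\lambda))$.
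\end{cor}

\begin{proof}
The cohomology groups of $\EE|_Y$ are vector spaces over $D$, so their dimensions over $F$ are multiples of $\dim_FD=i(\lambda)^2$. Hence $i(\lambda)^2$ divides $\chi(Y,\EE)=i(\lambda)\,\chi(\bar Y,\LL(\lambda))$.
\end{proof}

\subsection*{Pull-back to the split group}

In this subsection all varieties are over $\bar F$.

\begin{ntt}\label{point}
The abelian group $K_0(\BX)$ is generated by the classes $[\LL(\lambda)]$, $\lambda\in\Lambda$ (see~\cite{Pit}, \cite{St75}, or Prop.~\ref{gen.prop} below). We may therefore fix integers $n_\lambda$, almost all zero, such that
\[
[\OO_o]=\sum_{\lambda\in\Lambda}n_\lambda[\LL(\lambda)].
\]
Their values will play no role.
\end{ntt}

\begin{prop}\label{formula.prop}
For every $u\in K_0(\BX)$, we have in $K_0(G_0)$
\[
\pi^*u=\sum_\lambda n_\lambda\,\chi\bigl(u\cdot[\LL(\lambda)]\bigr)\,[\pi^*\LL(-\lambda)].
\]
\end{prop}

\begin{proof}
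Let $\pr_1$ and $\pr_2$ be the projections of $G_0\times\BX$, and let $\act\colon G_0\times\BX\to\BX$ be the action. The automorphism $(g,x)\mapsto(g,gx)$ preserves $\pr_1$ and turns $\pr_2$ into $\act$. So flat base change gives, for all $v\in K_0(\BX)$,
\begin{equation}\label{eq1}
\pr_{1*}\,\act^*v=\pr_{1*}\,\pr_2^*v=\chi(v)\cdot1.
\end{equation}

Every element of $G_0(\bar F)$ lifts to $G_0^\simpc(\bar F)$, and thus preserves the isomorphism class of $\LL(\lambda)$. Hence the line bundle $\pr_2^*\LL(\lambda)\otimes\act^*\LL(-\lambda)$ is trivial on the closed fibres of $\pr_1$. By the seesaw theorem~\cite[\S5, Cor.~6]{Mu}, it is the pull-back of a line bundle on $G_0$. Restricting to $G_0\times\{o\}$, we see that the latter is $\pi^*\LL(-\lambda)$. That is,
\begin{equation}\label{eq2}
\pr_2^*\LL(\lambda)\simeq\act^*\LL(\lambda)\otimes\pr_1^*\pi^*\LL(-\lambda).
\end{equation}

Finally, $\pr_2^*\OO_o$ is the structure sheaf of the section $G_0\times\{o\}$ of $\pr_1$, on which $\act$ coincides with $\pi$. The projection formula and~\eqref{eq2} now give
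\begin{align*}
\pi^*u&=\pr_{1*}\bigl(\act^*u\cdot\pr_2^*[\OO_o]\bigr)
=\sum_\lambda n_\lambda\,\pr_{1*}\bigl(\act^*u\cdot\pr_2^*[\LL(\lambda)]\bigr)\\
&=\sum_\lambda n_\lambda\,\Bigl(\pr_{1*}\,\act^*\bigl(u\cdot[\LL(\lambda)]\bigr)\Bigr)\cdot[\pi^*\LL(-\lambda)],
\end{align*}
and we conclude by~\eqref{eq1}.
\end{proof}

\begin{ex}
For $G_0=\mathrm{PGL}_2$ we have $\BX=\mathbb{P}^1$ and $[\OO_o]=1-[\OO(-1)]$. The formula reads $\pi^*u=\chi(u)-\chi(u(-1))\,[\pi^*\OO(1)]$.
\end{ex}


\section{The $J$-invariant in degree one}

This section contains only the definitions needed to state the results.

\begin{ntt}\label{generators}
For $\lambda\in\Lambda$ put
\[
x(\lambda)=c_1(\pi^*\LL(\lambda))\in\Ch^1(G_0).
\]
The map $x$ is additive and induces an isomorphism $(\Lambda/\T)\otimes\Fp\simeq\Ch^1(G_0)$, see~\cite{Gr58}. The $J$-invariant is defined with respect to a presentation
\[
\Ch^*(G_0)=\Fp[x_1,\dots,x_r]/(x_1^{p^{k_1}},\dots,x_r^{p^{k_r}}),\qquad k_i\geq1,
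\]
with homogeneous generators of non-decreasing positive degrees, which exists by~\cite[Thm.~3]{Kc85}. Let $x_1,\dots,x_s$ be the generators of degree one. We assume $s\geq1$, and fix weights $\lambda_\ell$ such that $x_\ell=x(\lambda_\ell)$ for $1\leq\ell\leq s$.

In~\cite[3.1]{QSZ} the group $G_0$ is simple, so that $s\leq2$, and the $\lambda_\ell$ are fundamental weights $\omega_{i_\ell}$. We shall not need these restrictions.
\end{ntt}

\begin{ntt}\label{defJ}
Let $R=\bigoplus_d R^{(d)}\subset\Ch^*(G_0)$ be the image under $\pi^*$ of the ring of rational cycles. Thus $R^{(d)}$ is spanned by the classes $\pi^*[\bar Y]$, where $Y$ runs over the integral closed subvarieties of $\XX$ of codimension $d$.

For $\ell\leq s$, the parameter $j_\ell$ is the least $a\geq0$ for which $R$ contains an element of the form
\begin{equation}\label{leading}
x_\ell^{p^a}+\bigl(\text{a linear combination of other monomials of degree $p^a$ in $x_1,\dots,x_\ell$}\bigr),
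\end{equation}
see~\cite[Def.~4.6]{PSZ} and~\cite[\S2]{QSZ}. If $a<k_\ell$, then $x_\ell^{p^a}$ belongs to the monomial basis of $\Ch^*(G_0)$, so every element~\eqref{leading} is nonzero. Consequently,
\begin{equation}\label{criterion}
a<k_\ell\ \text{ and }\ R^{(p^a)}=0\quad\Longrightarrow\quad j_\ell\neq a.
\end{equation}
\end{ntt}


\section{Bounds for the parameters of degree one}

We begin with the upper bounds~\cite[Cor.~3.3 and 3.4]{QSZ}, which go back to~\cite[Prop.~4.2]{PS10}. The computation is that of~\cite[Lemma~1.12]{QSZ}, with Lemma~\ref{bundle.lem} in place of Panin's theorem.

\begin{cor}\label{upper.cor}
We have $j_\ell\leq\ii(\lambda_\ell)$ for $1\leq\ell\leq s$. If $p=2$ and $G_0$ is adjoint of type $\mathrm{D}_{2m}$, with $\lambda_1=\omega_1$ and $\lambda_2=\omega_{2m}$, then moreover
\[
j_2\leq\min\{\ii(\omega_{2m-1}),\ii(\omega_{2m})\}.
\]
\end{cor}

\begin{proof}
Let $\lambda\in\Lambda$, and write $i(\lambda)=p^aq$ with $a=\ii(\lambda)$. For $\EE$ as in Lemma~\ref{bundle.lem}, the graded ring $R$ contains
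\[
\pi^*c(\bar\EE)=(1+x(\lambda))^{p^aq}=(1+x(\lambda)^{p^a})^q.
\]
Taking the component of degree $p^a$, we get $x(\lambda)^{p^a}\in R$, as $q$ is prime to $p$. For $\lambda=\lambda_\ell$ this is the first assertion. For the second, take also $\lambda=\omega_{2m-1}$, for which $x(\lambda)=x_1+x_2$.
\end{proof}

The lower bounds are expressed through the following integer, introduced in~\cite[Def.~3.5]{QSZ}.

\begin{dfn}
The {\em common index} $\ii_J$ is the minimum of $\ii(a_1\lambda_1+\dots+a_s\lambda_s)$ over all integers $a_1,\dots,a_s$ which are not all divisible by $p$.
\end{dfn}

When $\lambda_\ell=\omega_{i_\ell}$, this is the $p$-adic valuation of the greatest common divisor of the indices of the algebras $A_{\omega_{i_1}}^{\otimes a_1}\otimes\dots\otimes A_{\omega_{i_s}}^{\otimes a_s}$, since $\beta$ is a homomorphism. Here is the main result.

\begin{thm}\label{main.thm}
Let $p$ be any prime, and let $1\leq\ell\leq s$.
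\begin{enumerate}
\item If $\ii_J>0$, then $j_\ell>0$.
\item If $\ii_J>1$ and $k_\ell>1$, then $j_\ell>1$.
\end{enumerate}
\end{thm}

Part (1) and the case $p=2$ of part (2) form~\cite[Thm.~3.8]{QSZ}; part (2) for odd $p$ is due to Junkins~\cite[Cor.~4.2]{Ju}. Both parts come from one vanishing statement.

\begin{lem}\label{vanishing.lem}
If $1\leq d\leq p$ and $d<p^{\ii_J}$, then $R^{(d)}=0$.
\end{lem}

Granting the lemma, suppose that $\ii_J>0$. Then $R^{(1)}=0$, so $j_\ell\neq0$ by~\eqref{criterion}. If $\ii_J>1$, then also $R^{(p)}=0$, and~\eqref{criterion} excludes $j_\ell=1$ as soon as $k_\ell>1$. This proves the theorem.

\subsection*{Proof of Lemma~\ref{vanishing.lem}}

Put $N=p^{\ii_J}$. We first restate the definition of the common index in the form
\begin{equation}\label{divides}
x(\lambda)\neq0\quad\Longrightarrow\quad N\mid i(\lambda).
\end{equation}
Indeed, the $\lambda_\ell$ generate $(\Lambda/\T)\otimes\Fp$, so they generate a subgroup of the finite group $\Lambda/\T$ whose index $m$ is prime to $p$. Write $m\lambda\equiv\sum a_\ell\lambda_\ell$ modulo $\T$. If $x(\lambda)\neq0$, then $x(m\lambda)\neq0$, so some $a_\ell$ is prime to $p$. Hence $N$ divides $i(m\lambda)$, which divides $i(\lambda)$.

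Now let $Y\subset\XX$ be an integral closed subvariety of codimension $d$. Apply Proposition~\ref{formula.prop} to $u=[\OO_{\bar Y}]$ and take total Chern classes. We obtain, in $\Ch^*(G_0)$,
\begin{equation}\label{product}
\pi^*c(\OO_{\bar Y})=\prod_\lambda\bigl(1-x(\lambda)\bigr)^{n_\lambda\,\chi(\bar Y,\LL(\lambda))}.
\end{equation}
A factor with $x(\lambda)=0$ equals $1$. In any other factor the exponent is divisible by $N$, by~\eqref{divides} and Corollary~\ref{euler.cor}; so the factor is an integral power of $(1-x(\lambda))^N=1-x(\lambda)^N$. Therefore~\eqref{product} has no component in degrees $1,\dots,N-1$. In particular $\pi^*c_d(\OO_{\bar Y})=0$.

On the other hand, for an integral closed subvariety $Y$ of codimension $d\geq1$ in any smooth projective variety, the Riemann--Roch theorem without denominators gives
\[
c_d(\OO_Y)=(-1)^{d-1}(d-1)!\,[Y]
\]
in the Chow group~\cite[Ex.~15.3.1 and 15.3.6]{Fu}. Extending scalars and applying $\pi^*$, we get $(d-1)!\,\pi^*[\bar Y]=0$. Since $d\leq p$, the factorial is invertible modulo $p$, so $\pi^*[\bar Y]=0$. These classes span $R^{(d)}$, and the lemma is proved.\qed

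\begin{rem}
The equalities of ideals in~\cite[Lemma~3.9]{QSZ} and~\cite[Thm.~4.1]{Ju} follow as well. By~\cite{Gr58}, the kernel of $\pi^*$ is the ideal $I\subset\Ch^*(\BX)$ generated by the $c_1(\LL(\lambda))$ with $\lambda\in\T$. These classes are rational by Lemma~\ref{bundle.lem}, so $I$ is contained in the ideal generated by the rational cycles of positive codimension. Lemma~\ref{vanishing.lem} gives the reverse inclusion in all degrees $d\leq p$ with $d<p^{\ii_J}$.
\end{rem}


\section{Appendix}

We recall a proof of the classical fact quoted in~\ref{point}. Nothing here is new: the weights are those of Steinberg~\cite{St75}, and the triangularity argument goes back to Hulsurkar~\cite{Hul}. We work over $\bar F$. Let $W$ be the Weyl group, $l$ its length function, $\alpha_1,\dots,\alpha_n$ the simple roots, and $\rho=\omega_1+\dots+\omega_n$. We use Weyl's formula
\[
\chi\bigl(\LL(\mu-\rho)\bigr)=\prod_{\alpha>0}\frac{\alpha^\vee(\mu)}{\alpha^\vee(\rho)},\qquad\mu\in\Lambda,
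\]
which holds in every characteristic (see~\cite[II.5.10]{Ja}). Its value is $\pm1$ if $\mu\in W\rho$, and it is $0$ unless $\mu$ is conjugate under $W$ to a strictly dominant weight.

\begin{prop}\label{gen.prop}
The classes $[\LL(\lambda)]$, $\lambda\in\Lambda$, generate the abelian group $K_0(\BX)$.
\end{prop}

\begin{proof}
For $w\in W$, let $\delta_w$ be the sum of the $\omega_k$ such that $w^{-1}\alpha_k<0$. Put
\[
\rho_w=w^{-1}\delta_w,\qquad\rho'_w=w^{-1}(\rho-\delta_w),\qquad m_{v,w}=\chi\bigl(\LL(\rho_v+\rho'_w-\rho)\bigr).
\]
Then $m_{w,w}=\pm1$. We claim that the matrix $(m_{v,w})$ is triangular for a suitable order on $W$.

Let $h$ be the sum of the positive coroots; it is positive on all $\alpha_k$ and all $\omega_k$. Suppose $m_{v,w}\neq0$, and choose $y\in W$ such that $\mu=y(\rho_v+\rho'_w)$ is strictly dominant. As $\mu-\rho$, $\delta_v$ and $\rho-\delta_w$ are dominant,
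\[
h(\rho)\leq h(\mu)=h(yv^{-1}\delta_v)+h\bigl(yw^{-1}(\rho-\delta_w)\bigr)\leq h(\delta_v)+h(\rho-\delta_w).
\]
So $h(\delta_v)\geq h(\delta_w)$. If equality holds, then $\mu=\rho$, the element $yv^{-1}$ fixes $\delta_v$, and $yw^{-1}$ fixes $\rho-\delta_w$. The stabilizer $W'$ of $\delta_v$ is generated by the reflections in the $\alpha_k$ with $v^{-1}\alpha_k>0$, so $v$ is the unique shortest element of the coset $W'v$, which contains $y$. Likewise, the stabilizer $W''$ of $\rho-\delta_w$ is generated by the reflections in the $\alpha_k$ with $w^{-1}\alpha_k<0$, so $w$ is the unique longest element of $W''w$, which contains $y$ (see~\cite[1.10 and 1.12]{Hum}). Hence $l(v)\leq l(y)\leq l(w)$, and $l(v)=l(w)$ only if $v=y=w$. Ordering $W$ by decreasing $h(\delta_w)$, and then by increasing length, proves the claim.

It follows that the homomorphism
\[
K_0(\BX)\to\zz^{|W|},\qquad u\mapsto\Bigl(\chi\bigl(u\cdot[\LL(\rho'_w-\rho)]\bigr)\Bigr)_{w\in W},
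\]
sends the classes $[\LL(\rho_v)]$ to a basis. By the Bruhat decomposition, $K_0(\BX)$ is generated by $|W|$ elements. So this surjection is an isomorphism, and the $[\LL(\rho_v)]$ generate $K_0(\BX)$.
\end{proof}


\end{document}
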